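\documentclass[11pt]{amsart}

\usepackage[margin=2.7cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\title[Finiteness of symplectic fillings of Seifert fibered spaces]{A short proof of finiteness for symplectic fillings of Seifert fibered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Starkston's finiteness theorem for minimal strong symplectic fillings of dually positive Seifert fibered spaces. The main step compares two symplectic line arrangements by rotating their lines, one at a time, onto a common complex arrangement. No almost complex structure is ever deformed.
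\end{abstract}

\maketitle

\section{Introduction}

A convex neighborhood of a configuration of spheres in a symplectic 4-manifold can be traded for another filling of its contact boundary. Starkston \cite{St} showed that for many star-shaped configurations there are only finitely many minimal replacements up to diffeomorphism. This paper gives a simpler proof of that theorem.

Following \cite{St}, a configuration of $\omega$-orthogonal symplectic spheres is \emph{dually positive} if
\begin{enumerate}
\item its graph is star-shaped with $k\geq 3$ arms,
\item the central sphere has square $e_0\leq -k-1$, and
\item every other sphere has square at most $-2$.
\end{enumerate}
The boundary of the plumbing is a \emph{dually positive Seifert fibered space} $Y=Y(e_0;r_1,\dots,r_k)$, where $r_i<-1$ is the continued fraction of the $i$th arm. The configuration has arbitrarily small convex plumbing neighborhoods, and the contact structure $\xi_{pl}$ they induce on $Y$ depends only on the graph \cite[Theorem 1.1]{GM}. A filling is \emph{minimal} if it contains no \emph{exceptional sphere}, that is, no embedded symplectic sphere of square $-1$.

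The bounds are read from the Seifert invariants. Expand
$$\frac{r_i}{r_i+1}=a^i_1-\frac{1}{a^i_2-\frac{1}{\ddots-\frac{1}{a^i_{l_i}}}},\qquad a^i_h\geq 2,$$
and put
$$d=-e_0-1,\qquad m=d-k+\sum_i l_i,\qquad N=2d-k+\sum_{i,h}a^i_h.$$

\begin{theorem}\label{thm:finite}
Let $Y$ be a dually positive Seifert fibered space with $k$ singular fibers. Every minimal strong symplectic filling $W$ of $(Y,\xi_{pl})$ satisfies
$$1\leq \chi(W)=1-\sigma(W)\leq N-m+1.$$
If $k\leq 5$ or $e_0\leq -k-2$, there are at most $N^{N+1}$ such fillings up to diffeomorphism.
\end{theorem}

This contains \cite[Theorem 1.1]{St}, where the last condition is $e_0\leq -k-3$. The extra case is already within reach of Starkston's later paper \cite{St2}, and Kaloti \cite{Ka} bounded $\chi$ and $\sigma$ by means of planar open books. Our contribution is the proof.

We keep the strategy of Lisca \cite{Li}, Bhupal and Stipsicz \cite{BS}, and Starkston: cap off the filling and blow down to an arrangement of symplectic lines in $\C P^2$. The main difficulty is to show that this arrangement is determined by its combinatorics. In \cite{St} one follows the lines along a path of almost complex structures, repairs the degenerations that occur on the way, and then proves that certain spaces of complex arrangements are connected. The shorter arguments of Starkston \cite[Propositions 4.1 and 4.2]{St2} and of Golla and Starkston \cite[Proposition 5.1]{GS}, which apply to other configurations as well, still use such a path and must keep it free of degenerations.

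We remove this step. In every case of the theorem, one line $L$ contains all the points where three or more lines meet. If $J$ is chosen to be standard near $L$, then the projective lines close to $L$ are already $J$-holomorphic. Each line of the arrangement can be rotated onto one of them within a pencil, because a sphere minus finitely many points is connected. Moving lines with $J$ fixed appears in \cite[Proposition 4.2]{St2}. The new point, to my knowledge, is the choice of $J$ that makes this sufficient.

We also need neither the classification of homology classes in \cite[Section 2.4]{St} nor Lisca's inductive analysis of linear chains. One adjunction inequality controls the blow-downs. It is a variant of a lemma of Bhupal and Ono \cite{BO}, which Choi and Park \cite[Section 2.3]{CP} use for a similar purpose.

The argument occupies section \ref{main}, which ends with the proof of theorem \ref{thm:finite}. Section \ref{further} comments on the remaining cases.

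\section{Bounding the number of strong symplectic fillings}\label{main}

We first embed the filling in a blow-up of $\C P^2$ and bound the number of blow-ups. We then blow down, recording which spheres of the cap take part in each step. There are finitely many possible records, and we show that the record determines the filling. Symplectic surfaces are oriented by $\omega$, and diffeomorphisms of configurations preserve all labels and orientations.

\subsection{The dual graph and the cap}\label{cap}

We use the construction of Stipsicz, Szab\'o and Wahl \cite[Section 8.1]{SSW}. In the ruled surface with disjoint sections of squares $-1$ and $+1$, blow up $d$ points of the negative section. Further blow-ups at nodes of $k$ of the reducible fibers give a K\"ahler surface that is the union, along their boundaries, of regular neighborhoods of two configurations. One has the given graph. The other, $D=C_0\cup\dots\cup C_m$, is star-shaped with $d$ arms and central sphere $C_0$ of square $+1$. Its $i$th arm has weights $-a^i_1,\dots,-a^i_{l_i}$ if $i\leq k$, and is a single sphere of square $-1$ if $i>k$. For $1\leq i\leq d$, let $C_i$ be the sphere of the $i$th arm that meets $C_0$.

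We will use the following standard operation, called \emph{straightening}. Suppose symplectic surfaces $C$ and $F$ meet a symplectic surface $E$ at $x$, with $C$ positively transverse to $E$ and $F$ $\omega$-orthogonal to $E$. Then $C$ can be made to agree with $F$ near $x$ by an isotopy through symplectic surfaces transverse to $E$, supported arbitrarily near $x$. Indeed, \cite[Lemma 2.3]{Go} makes $C$ orthogonal to $E$, hence tangent to $F$, and a $C^1$-small cutoff does the rest.

A \emph{system} is a finite set of embedded symplectic spheres, its \emph{members}, which near each intersection point are distinct complex lines through $0$ in a Darboux chart. A \emph{multi-point} is a point on at least three members. Every system is holomorphic for some compatible $J$: define $J$ in the charts, extend it along the members, and then extend it to the whole manifold. The choices form contractible spaces, so we can retain any such $J$ already given near a closed set.

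After straightening, both configurations above are systems. Remove a convex plumbing neighborhood of the first and glue in a minimal strong filling $W$ of $(Y,\xi_{pl})$, rescaling $W$ and lengthening the collar of the cap as needed. We obtain a closed symplectic manifold $X=W\cup_Y K$, where $K$ is a regular neighborhood of $D$. By uniqueness of regular neighborhoods, the smooth pair $(X,D)$ determines $W$.

\subsection{The theorems of McDuff and Gromov}

Besides positivity of intersections and the adjunction inequality \cite[Section 2.6]{MS}, we need two classical results on holomorphic spheres. See \cite{We} for an exposition.

\begin{theorem}[McDuff \cite{Mc}]\label{thm:mcduff}
Let $V$ be a closed connected symplectic 4-manifold containing an embedded symplectic sphere $C$ of square $+1$. Up to scale, $(V,C)$ is symplectomorphic to a blow-up of $(\C P^2,\C P^1)$ away from $\C P^1$. For every compatible $J$, the class of any exceptional sphere in $V$ is a positive integral combination of classes of simple $J$-holomorphic spheres.
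\end{theorem}

\begin{theorem}[Gromov \cite{Gr}]\label{thm:gromov}
Let $J$ be compatible with the standard form on $\C P^2$, and call a $J$-holomorphic sphere homologous to $\C P^1$ a $J$-line. Every $J$-line is embedded, and two distinct points lie on exactly one $J$-line. The $J$-lines through a given point form a smooth family, called a pencil, parametrized by $S^2$.
\end{theorem}

\subsection{Homological restrictions}

Theorem \ref{thm:mcduff} gives an orthogonal basis $\ell,e_1,\dots,e_M$ of $H_2(X;\Z)$, where $\ell=[C_0]$ and the $e_i$ are classes of exceptional spheres. Thus $c_1(\ell)=3$, $c_1(e_i)=1$ and $\omega(e_i)>0$. The \emph{degree} of a class is its product with $\ell$. The next two lemmas use nothing else about $X$, so they remain true after blow-downs away from $C_0$.

\begin{lemma}\label{lem:tree}
If $F_1,\dots,F_n$ are embedded symplectic spheres of total degree $0$, $1$ or $2$, then $\sum_{i<j}F_i\cdot F_j\leq n-1$.
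\end{lemma}

\begin{proof}
Write $A=\sum[F_j]=a\ell+\sum a_ie_i$. Since $F_j^2-c_1(F_j)=-2$,
$$2\sum_{i<j}F_i\cdot F_j-2(n-1)=A^2-c_1(A)+2=(a-1)(a-2)-\sum a_i(a_i+1).$$
The right side is nonpositive if $a=1$ or $2$. If $a=0$, then $\omega(A)>0$ forces some $a_i\geq 1$, and it is again nonpositive.
\end{proof}

The following is well known; compare \cite[Lemma 4.5]{Li}.

\begin{lemma}\label{lem:exc}
Suppose $C_0$ is $J$-holomorphic, and write $e_i=\sum n_h[A_h]$ as in theorem \ref{thm:mcduff}. Then every $A_h$ misses $C_0$, and some $A_h$ is an exceptional sphere.
\end{lemma}

\begin{proof}
The degrees of the $A_h$ are nonnegative, hence zero. So each $A_h$ misses $C_0$ and has negative square. As $c_1(e_i)=1$, some $A_h$ has $c_1(A_h)\geq1$. For this sphere the adjunction inequality $A_h^2-c_1(A_h)+2\geq 0$ must be an equality, so $A_h$ is embedded and has square $-1$.
\end{proof}

Put $\nu_j=(C_j\cdot C_0)^2-C_j^2$. The description of $D$ gives $\nu_1+\dots+\nu_m=N$.

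\begin{lemma}\label{lem:bound}
$M\leq N$.
\end{lemma}

\begin{proof}
We have $\nu_j=\sum_i(C_j\cdot e_i)^2$. So if $M>N$, some $e_i$ is orthogonal to every $C_j$. On a collar of $\partial W$ in $W$, write $\omega=d\lambda$ with $\lambda=r\alpha$, where $\alpha$ is a contact form and $r$ increases towards $K$. Choose a compatible $J$ that makes $D$ holomorphic and satisfies $\lambda\circ J=dr$ on the collar. Let $Z=\bigcup A_h$ be as in lemma \ref{lem:exc}. By positivity of intersections, each $C_j$ either lies in $Z$ or misses $Z$. Since $D$ is connected and $C_0$ misses $Z$, all of $D$ does. Hence $X\setminus D$ contains a $J$-holomorphic exceptional sphere $E$.

The Stokes argument of \cite[Lemma 7.2]{AS} puts $E$ inside $W$. Since $K\setminus D\cong Y\times[0,1)$, we may take $\lambda$ to be the restriction of a primitive of $\omega$ on the union of the collar and $K\setminus D$. Let $S$ be the part of $E$ on the cap side of a level of $r$ transverse to $E$. If $v$ is an outward vector along $\partial S$, then $Jv$ orients $\partial S$ when $v$ is normal to it, and $\lambda(Jv)=dr(v)<0$. Thus $\int_S\omega=\int_{\partial S}\lambda\leq 0$, so $S$ is empty. This contradicts the minimality of $W$.
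\end{proof}

\subsection{Recovering the embedding from finite data}

\subsubsection{Blowing down the dual graph}\label{down}

Start with $X_0=X$ and the system $D$, whose members have degree $0$ or $1$. For $s=1,\dots,M$, choose $J$ on $X_{s-1}$ making the current system holomorphic. Lemma \ref{lem:exc} gives a $J$-holomorphic exceptional sphere $E_s$ disjoint from $C_0$, which may be a member. Lemma \ref{lem:tree} with $n=2$ and $n=3$, together with positivity of intersections, gives two facts.
\begin{enumerate}
\item[(i)] Among $E_s$ and the members, two distinct spheres meet at most once, and transversely.
\item[(ii)] $E_s$ contains no intersection point of two members different from $E_s$. In particular it contains no multi-point.
\end{enumerate}
We can therefore straighten the other members to be distinct fibers of a standard neighborhood of $E_s$, and blow down $E_s$ to get $X_s$. This replaces $E_s$ by a Darboux ball with center $x_s$, in which those fibers are completed to complex lines. So the members other than $E_s$ give a system in $X_s$, with unchanged degrees. Smoothly, $X_{s-1}$ and its system are recovered by the complex blow-up at $x_s$ in this chart.

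In $X_M\cong\C P^2$ no symplectic sphere has degree $0$. What remains is an arrangement $\A$ of symplectic lines $L_0,\dots,L_d$, coming from $C_0,\dots,C_d$. By (ii), once a multi-point appears, all later steps can be performed away from it. The multi-points of $\A$ are therefore exactly those $x_s$ that lie on three or more members of the system in $X_s$, and each keeps its chart.

For $1\leq j\leq m$, let $T_j$ be the set of steps $s$ at which $E_s$ meets or equals the member coming from $C_j$. We call $(M;T_1,\dots,T_m)$ the \emph{record}. A member of degree $0$ is contracted at step $\max T_j$. Hence the record tells us which member, if any, is $E_s$, and which members pass through $x_s$.

Each step in $T_j$ either raises the square of the member by one or contracts it. A member of degree $1$ ends with square $1$, and a member of degree $0$ is contracted at square $-1$. In both cases $|T_j|=\nu_j$. By lemma \ref{lem:bound}, the number of possible records is at most
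\begin{equation}\label{count}
\sum_{M=1}^N M^{\nu_1+\dots+\nu_m}\leq N^{N+1}.
\end{equation}

\subsubsection{Rotating the lines}

We will match charts using the usual proof of the disk theorem. A smooth configuration has \emph{simple crossings} if it consists of embedded oriented spheres, any two meeting at most once and positively transversely, with no multi-points.

\begin{lemma}\label{lem:charts}
Let $V$ be a connected oriented 4-manifold containing a configuration with simple crossings. Let $\phi,\psi:(\C^2,0)\to V$ be germs of oriented charts whose centers lie on exactly the same spheres. Suppose each of these spheres is the same oriented coordinate axis in both charts. Then $f\phi=\psi$ for some diffeomorphism $f$ of $V$ preserving the configuration. If $V$ is symplectic, the configuration is a single symplectic sphere, and the charts are Darboux, then $f$ can be chosen symplectic, and equal to the identity near a given finite set containing neither center.
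\end{lemma}

\begin{proof}
The germs are joined by a path of germs of the same kind. To see this, slide one center to the other within the set of points lying on exactly those spheres. This set is connected, and in the symplectic case it stays connected when finitely many points are removed. Then deform $g=\psi^{-1}\phi$ to its derivative through $g(tz)/t$. Finally, the group of orientation preserving (or symplectic) linear maps preserving the given oriented axes is connected.

The velocity of this path is a germ of a vector field tangent to the spheres. Cut it off and integrate. In the symplectic case, cut off its Hamiltonian by a function of $|z|$ in the moving chart. Such a function has zero normal derivative along an axis, so the field remains tangent to the sphere.
\end{proof}

\begin{lemma}\label{lem:rotate}
Let $\A=\{L_i\}$ and $\A'=\{L_i'\}$ be arrangements obtained in section \ref{down} with the same record. Suppose a line $L$ of $\A$ contains all its multi-points. Then the blow-ups of the two planes at the multi-points, in the given charts, are related by a diffeomorphism matching the proper transforms of the lines and the exceptional spheres.
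\end{lemma}

\begin{proof}
\emph{Make both arrangements standard near $L$.} By theorem \ref{thm:mcduff}, after rescaling, we may assume that both lie in the standard $\C P^2$ and that $L$ and its counterpart are the same projective line. Unitary changes and dilations of a chart do not affect the blow-up. So by lemma \ref{lem:charts} we may assume that corresponding multi-points coincide and have the same chart, a unitary translate of the Darboux chart $z\mapsto[\sqrt{1-|z|^2}:z]$. This differs from an affine chart by a radial map. It therefore defines the ordinary blow-up, and the lines are projective near the multi-points.

Straighten the lines at the double points on $L$, so that they are projective there too. Now choose compatible structures $J$ and $J'$ that make $\A$ and $\A'$ holomorphic, respectively, and are standard on a neighborhood $U$ of $L$. Every projective line contained in $U$ is both a $J$-line and a $J'$-line.

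\emph{Choose a common target.} A line $L_i\neq L$ contains at most one multi-point, since it meets $L$ once. For each such $i$ in turn, choose a new projective line $B_i\subset U$, passing through the multi-point of $L_i$ if there is one. Choose it to avoid all other intersection points of the two arrangements $\A\cup\{B_j\}_{j<i}$ and $\A'\cup\{B_j\}_{j<i}$. Only finitely many points are excluded, so a generic choice close to $L$ works. Let $\B$ consist of $L$ and the $B_i$. Neither $\A\cup\B$ nor $\A'\cup\B$ has a new multi-point.

\emph{Rotate.} We replace the $L_i$ by the $B_i$ one at a time, holding the other current lines fixed. The point $y=L_i\cap B_i$ is either the multi-point of $L_i$ or lies on no fixed line. From the pencil of $J$-lines through $y$, discard the fixed lines, and discard the lines through an intersection point $x\neq y$ of two fixed lines. By theorem \ref{thm:gromov} this removes finitely many points from a 2-sphere. It removes neither $L_i$ nor $B_i$, so we can join them by a path in what remains.

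Since $J$ is standard near the multi-points, this path lifts to an isotopy of the proper transform in the blow-up. The moving sphere stays transverse to the other proper transforms and to the exceptional spheres, and it avoids their crossings. The isotopy therefore extends to an ambient isotopy preserving those spheres. Thus the total transform of $\A$ is ambient isotopic to that of $\B$. The same argument with $J'$ applies to $\A'$.
\end{proof}

\begin{prop}\label{prop:record}
If one line of $\A$ contains all its multi-points, then the record determines $W$ up to diffeomorphism.
\end{prop}

\begin{proof}
Let $\widehat X_s$ be the blow-up of $X_s$ at its multi-points, in their charts. Equip it with the proper transforms of the members, and with the exceptional sphere over each multi-point $x_t$ for which $E_t$ was a member. This configuration has simple crossings, and $\widehat X_0$ with its configuration is $(X,D)$.

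By lemma \ref{lem:rotate}, the record determines $\widehat X_M$ with its configuration. Now descend on $s$. If $x_s$ is a multi-point, then $\widehat X_{s-1}\cong\widehat X_s$, with matching configurations. Otherwise $\widehat X_{s-1}$ is the blow-up of $\widehat X_s$ at a point on at most two spheres. The record specifies these spheres, and says which member, if any, the new exceptional sphere is. A complex linear change of chart makes the spheres coordinate axes, so by lemma \ref{lem:charts} the result depends on nothing else. Hence the record determines $(X,D)$, and therefore $W$.
\end{proof}

\subsection{Proof of theorem \ref{thm:finite}}

\begin{proof}
The original plumbing is negative definite, so $Y$ is a rational homology sphere and the intersection form of $K$ is nondegenerate. This form has rank $m+1$, contains $\ell$, and embeds in $H_2(X;\Z)$. Thus $m\leq M$ and $\sigma(K)=1-m$. Also $\chi(K)=m+2$, $\chi(X)=M+3$ and $\sigma(X)=1-M$. By additivity,
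$$\chi(W)=M-m+1,\qquad \sigma(W)=m-M.$$
Lemma \ref{lem:bound} now gives the first assertion.

For the second, by \eqref{count} and proposition \ref{prop:record} it suffices to find a line of $\A$ containing all the multi-points. None lies on $L_0$, since the blow-downs take place away from $C_0$.

Suppose $e_0\leq -k-2$. Then $d>k$, so $C_d^2=-1$ and $|T_d|=2$. The spheres $C_1,\dots,C_{d-1}$ are disjoint from $C_d$, so each of $L_1,\dots,L_{d-1}$ meets $L_d$ at one of the two points $x_s$ with $s\in T_d$. Among any three of these lines, two meet on $L_d$, and hence nowhere else. So every multi-point lies on $L_d$.

Otherwise $e_0=-k-1$ and $d=k\leq 5$. Two multi-points share at most one line, so three multi-points would require at least $3+2+1=6$ of the lines $L_1,\dots,L_d$. Hence there are at most two. If there are two, they share a line, because $3+3>5$.
\end{proof}

\section{Further Observations and Questions}\label{further}

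The hypothesis that $k\leq5$ or $e_0\leq-k-2$ was used only in the last two paragraphs. For any dually positive $Y$, the same bound holds for the minimal fillings whose arrangement has all its multi-points on one of its lines. All the contact structures $\xi_{pl}$ are planar \cite{GM}, but planarity alone does not give finiteness: Baykur \cite{Ba} has constructed planar contact manifolds with infinitely many pairwise non-homeomorphic Stein fillings. The present method does not answer the following question.

\begin{question}
Is there a dually positive Seifert fibered space $Y$ for which $(Y,\xi_{pl})$ has infinitely many minimal strong symplectic fillings up to diffeomorphism?
\end{question}

\end{document}
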